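# Solitons and a weak delta impurity: global stability and the optimal time scale of the classical approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmer and Zworski showed that a slow soliton of the cubic NLS with potential $q\delta_0$ follows a classical trajectory, with error $|q|^{1-3\delta}$, for times at most $\delta|q|^{-1/2}\log(1/|q|)$. We prove that the solution stays $O(|q|)$-close to a soliton for all time if the impurity is repulsive or the soliton is not trapped. In every case this holds up to time $|q|^{-3/2}$. Away from critical energies, the error of the classical approximation is $O(|q|+|q|^{3/2}t)$. We prove a matching lower bound for every nonconstant periodic orbit, by computing the next term of the effective Hamiltonian.

## 1. Introduction

Consider
$$iu_t+\tfrac12u_{xx}-q\delta_0u+|u|^2u=0,\qquad u(0)=u_0\in H^1(\mathbb R),\qquad 0<|q|\ll1. \tag{1}$$
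There is a unique solution $u\in C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$, and it conserves
$$M(u)=\int|u|^2,\qquad H_q(u)=\frac14\int(|u'|^2-|u|^4)+\frac q2|u|^2\big|_{x=0};$$
see [GHW, FOO]. By time reversal it suffices to consider $t\ge0$.

Write $\|\cdot\|$ for the $H^1$ norm, $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and
$$\eta=\operatorname{sech},\qquad \tau=\tanh,\qquad U=\eta^2.$$
For $p=(a,v,\mu,\gamma)\in\mathbb R^2\times\mathbb R_+\times\mathbb R/2\pi\mathbb Z$ put
$$(G_pf)(x)=\mu e^{i\gamma+iv(x-a)}f(\mu(x-a)),\qquad Q_p=G_p\eta,\qquad \mathcal M=\{Q_p\}.$$
Let $p_c(t)$ be the solution, with initial value $p_0=(a_0,v_0,1,0)$, of the effective equations derived in [HZ, §3]:
$$\dot a=v,\qquad \dot v=-\tfrac q2U'(a),\qquad\dot\mu=0,\qquad \dot\gamma=\tfrac12+\tfrac12v^2-qU(a)-\tfrac q2aU'(a). \tag{2}$$
Set
$$h(a,v)=\tfrac12\big(v^2+qU(a)\big),\qquad E=h(a_0,v_0),\qquad \nu=(v_0^2+|q|)^{1/2}.$$

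### Previous results

For $u_0=Q_{p_0}$ and small $v_0$, Holmer and Zworski [HZ] proved
$$\|u(t)-Q_{p_c(t)}\|\le C|q|^{1-3\delta}\qquad\text{for }0\le t\le\delta\nu^{-1}\log(1/|q|). \tag{3}$$
To my knowledge this is still the best estimate for (1) with general $a_0$ and small $v_0$. The conservation laws alone give a distance $O(\nu)$ to $\mathcal M$ for all time. That is too weak to decide between reflection and transmission near the critical velocity.

Two special regimes are understood globally. Deift and Park [DP] obtained long-time asymptotics for even data, for which (1) is integrable. Caliaro and Noja [CN] proved confinement, orbital stability and reflection of sufficiently slow solitons, near the threshold energy, for repulsive potentials.

For other equations, see [AS] on rough nonlinear perturbations and [JFGS, HZ2] on slowly varying potentials. Bambusi and Maspero [BM] treat Schwartz potentials of size $\epsilon$ in $\mathbb R^3$. They obtain a remainder $O(\epsilon^{1/2})$ and an energy drift $O(\epsilon^{3/2})$ for times $\epsilon^{-N}$. Their proof needs three-dimensional dispersion and the absence of threshold resonances, neither of which holds here.

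### New results

Fix any $V>0$, and let $a_0\in\mathbb R$ and $|v_0|\le V$. The constants $\varepsilon_0,K,C$ below depend only on $V$.

**Theorem 1 (stability).** Suppose $\varepsilon:=|q|+\|u_0-Q_{p_0}\|\le\varepsilon_0$.

(a) If $q>0$, or if $q<0$ and $|v_0|\ge|q|^{1/2}\eta(a_0)+K\varepsilon$, then $\operatorname{dist}_{H^1}(u(t),\mathcal M)\le C\varepsilon$ for all $t\ge0$.

(b) In all cases, $\operatorname{dist}_{H^1}(u(t),\mathcal M)\le C\varepsilon\exp(C|q|^{3/2}t)$.

**Theorem 2 (dynamics).** Let $u_0=Q_{p_0}$ and $|q|\le\varepsilon_0$. There is a $C^1$ path $p(t)$, $t\geq0$, with $p(0)=p_0$ and $\|u(t)-Q_{p(t)}\|\le C|q|^{1/2}$, that has the following properties.

(a) We have
$$\|u(t)-Q_{p(t)}\|\le C|q|,\qquad |h(a,v)-E|+|\mu-1|\le Cq^2,$$
and $p(t)$ solves (2) with errors $O(q^2)$. This holds for all $t\ge0$ if $q>0$ or $E\ge Kq^2$. It holds for $t\le|q|^{-3/2}$ otherwise.

(b) Suppose $\min(|E|,|E-q/2|)\ge Kq^2$. Then the outcome is the classical one:

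- If $E<0$, then $a(t)$ is bounded for all time.
- If $0<E<q/2$, then $a(t)$ never changes sign.
- If $E>\max(0,q/2)$, then $v(t)$ never changes sign.

In the last two cases $|a(t)|\to\infty$, $\mu(t)$ converges, and $v(t)\to v_+\neq0$ with $|v_+^2-2E|\le Cq^2$.

(c) For all $t\geq 0$ we have $\|u(t)-Q_{p_c(t)}\|\le C|q|\exp(|q|^{1/2}t)$. If $\min(|E|,|E-q/2|)\ge\kappa|q|$ with $\kappa>0$, then
$$\|u(t)-Q_{p_c(t)}\|\le C_\kappa\big(|q|+q^2t/\nu\big)\le C_\kappa\big(|q|+|q|^{3/2}t\big)\qquad\text{for all }t\ge0. \tag{4}$$

The first bound in (c) already contains (3). To state the sharpness result, define
$$W=-\tfrac12U+\tfrac34U^2(1-U),\qquad h_2(a,v)=h(a,v)+q^2W(a).$$
Proposition 9 shows that $h_2$ is the effective Hamiltonian to second order.

**Theorem 3 (optimality).** Fix $a_0,y_0\in\mathbb R$. Let $v_0=|q|^{1/2}y_0$ and $u_0=Q_{p_0}$, with $|q|$ small. Constants may depend on $a_0$ and $y_0$.

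(a) We have $\sup_{0\le t\le1}\operatorname{dist}_{H^1}(u(t),\mathcal M)\ge c|q|$ with $c>0$.

(b) Suppose $q<0$ and $U(a_0)-y_0^2=\sigma^2$ with $0<\sigma<1$. Then $\sinh a_c(t)=A\cos(\vartheta+\sigma|q|^{1/2}t)$ for some $\vartheta$, where $A=(\sigma^{-2}-1)^{1/2}$. For $t\le|q|^{-3/2}$ the true position satisfies
$$\sinh a(t)=A\cos\big(\vartheta+\sigma|q|^{1/2}t+\Delta|q|^{3/2}t\big)+O(|q|+|q|^3t^2), \tag{5}$$
where
$$\Delta=-W(a_0)/\sigma+\tfrac38\sigma^2(3\sigma^2-1)>0.$$
Consequently, for every $t_1\ge1$,
$$\sup_{0\le t\le t_1}\|u(t)-Q_{p_c(t)}\|\asymp\min\big(1,\ |q|+|q|^{3/2}t_1\big). \tag{6}$$

Thus on periodic orbits the Holmer–Zworski approximation is valid exactly for $t\ll|q|^{-3/2}$. I do not claim that this time is optimal for the distance to $\mathcal M$ in Theorem 1(b).

### Method

We use the Bäcklund transformation of the unperturbed equation as a chart near $\mathcal M$. For $q=0$ this idea is due to Mizumachi–Pelinovsky [MP] and Koch–Tataru [KT]. Following the scattering data under a perturbation is a classical formal method [KN].

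We construct the chart directly and show that it can be differentiated in $H^{-1}$ directions, such as $\delta_0u$. In this chart, every error in the equations for $a,v,\mu$ carries a factor $q$. The errors for $v$ and $\mu$ also decay exponentially in $|a|$. As in [HZ], energy conservation then controls the radiation. For trapped orbits we also remove the terms linear in the radiation by a normal form, in the spirit of [BM].

## 2. Bäcklund coordinates

All spaces are regarded as real Banach spaces. Subscripts $1,2$ on $w,r,\beta,\rho$ denote real and imaginary parts. Put
$$X(u)=\tfrac i2u''+i|u|^2u,\qquad P(u)=\operatorname{Im}\int\bar uu',\qquad \zeta=(x\eta)'.$$
Note that $\int\eta\zeta=1$. The operators $G_p$ form a group. We write $G_{p_*}G_p=G_{p_*p}$, so that
$$p_*^{-1}p=\big(\mu_*(a-a_*),\ (v-v_*)/\mu_*,\ \mu/\mu_*,\ \gamma-\gamma_*-v_*(a-a_*)\big).$$
Let $\mathcal P=\{p:|v|<V+1,\ |\mu-1|<\frac12\}$.

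**Proposition 4.** For small $R_0>0$ there is a diffeomorphism $\Phi:u\mapsto(p,r)$ from an open set $\mathcal U\subset H^1$ onto $\mathcal P\times\{\|r\|<R_0\}$ with the following properties.

(i) We have $\Phi(Q_p)=(p,0)$. If $\Phi(u)=(p,r)$, then $\int\zeta\,G_p^{-1}u$ is real and $\Phi(\bar u)=(a,-v,\mu,-\gamma,\bar r)$. Also $\Phi(G_{p_*}u)=(p_*p,G_{p_*}r)$ whenever $G_{p_*}u\in\mathcal U$.

(ii) $D\Phi(u)$ extends to a bounded operator $H^{-1}\to\mathbb R^4\times H^{-1}$ that depends smoothly on $u\in\mathcal U$. This extension, $D\Phi$ and $D\Phi^{-1}$ are uniformly bounded, together with their derivatives up to any prescribed order. Moreover $\|r\|\asymp\|u-Q_p\|\asymp\operatorname{dist}(u,\mathcal M)$.

(iii) We have
$$M(u)=M(r)+2\mu,\qquad P(u)=P(r)+2\mu v,\qquad H_0(u)=H_0(r)+\tfrac12\mu v^2-\tfrac16\mu^3.$$

(iv) The derivative of $(a,v,\mu,r)$ at $u$ in the direction $X(u)$ is $(v,0,0,X(r))$.

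*Proof.* **Step 1: the eigenvalue.** For $\lambda=\mu+iv$, consider the projective form of the Zakharov–Shabat system,
$$\Gamma'=\lambda\Gamma-u-\bar u\Gamma^2. \tag{7}$$
This is an ODE on the Riemann sphere. Near poles of $\Gamma$, identities are read in the chart $1/\Gamma$.

Let $m_\pm=((1\pm\tau)/2)^{1/2}$. For $u=\eta$ and $\lambda=1$, a solution is $\Gamma=e^{-x}=m_-/m_+$. For $u=\eta+w$ we seek
$$\Gamma=\psi/\varphi,\qquad \psi=m_-+m_+\beta,\qquad\varphi=m_+-m_-\beta,\qquad\beta\in H^1.$$
We have
$$\psi^2+\varphi^2=1+\beta^2,\qquad \psi\varphi=\tfrac\eta2(1-\beta^2)+\tau\beta,\qquad \psi'\varphi-\psi\varphi'=\beta'-\tfrac\eta2(1+\beta^2).$$
Hence (7) becomes
$$\beta'=\tau\beta-\eta\beta^2+(\lambda-1)\psi\varphi-w\varphi^2-\bar w\psi^2. \tag{8}$$
In this proof dots denote variations. The linearization of (8) at $(\beta,\lambda,w)=(0,1,0)$ is
$$\mathcal K(\dot\beta,\dot\lambda):=\dot\beta'-\tau\dot\beta-\tfrac12\dot\lambda\eta=-(\dot w_1+i\tau\dot w_2). \tag{9}$$

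The operator $\mathcal K$ is an isomorphism $H^1\times\mathbb C\to L^2$, and also $L^2\times\mathbb C\to H^{-1}$. Indeed, for $f\in L^2$ the equation $\mathcal K(\dot\beta,\dot\lambda)=f$ is solved by
$$\dot\lambda=-\int\eta f,\qquad \dot\beta(x)=\cosh x\int_{\pm\infty}^x\eta\,(f+\tfrac12\dot\lambda\eta).$$
The two choices of sign agree. Choosing the sign of $x$ gives a kernel bounded by $2e^{-|x-x'|}$, so $\dot\beta\in H^1$. If $f\in H^{-1}$, then $f-\mathcal K(F,0)\in L^2$ for some $F\in L^2$, which gives surjectivity onto $H^{-1}$. For injectivity, pairing with $\eta$ forces $\dot\lambda=0$, and $\cosh\notin L^2$.

The implicit function theorem now gives a unique small solution $(\beta,\lambda-1)\in H^1\times\mathbb C$ of (8), smooth in small $w\in H^1$. The linearization at this solution is a small perturbation of $\mathcal K$ in both pairs of spaces. Multiplication by $\psi^2$ and $\varphi^2$ is bounded on $H^{-1}$. Therefore $D_w(\beta,\lambda)$ extends to an operator $H^{-1}\to L^2\times\mathbb C$, smoothly in $w$.

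**Step 2: the chart.** Define
$$S=\frac{2\Gamma}{1+|\Gamma|^2}=\frac{\eta(1-|\beta|^2)+2\tau\beta_1+2i\beta_2}{1+|\beta|^2},\qquad T=\frac{1-|\Gamma|^2}{1+|\Gamma|^2}=\frac{\tau(1-|\beta|^2)-2\eta\beta_1}{1+|\beta|^2}.$$
Then set
$$r=u-\mu S,\qquad a=\frac12\int(\operatorname{sgn}x-T)=\int\frac{\eta\beta_1+\tau|\beta|^2}{1+|\beta|^2},\qquad \gamma=\arg\int ue^{-iv(x-a)}\zeta(\mu(x-a))\,dx.$$
This defines a smooth map $\Phi$ near $\eta$. By Step 1, its derivative extends to $H^{-1}$.

If $(\lambda,\Gamma)$ solves (7) for $u$, then
$$\big(\mu_*\lambda+iv_*,\ e^{i\gamma_*+iv_*(x-a_*)}\Gamma(\mu_*(x-a_*))\big)$$
solves it for $G_{p_*}u$, and $(\bar\lambda,\bar\Gamma)$ solves it for $\bar u$. Also, $\beta$ is a rotated stereographic coordinate of the unit vector $(S,T)$. So $\beta$ is small in $H^1$ exactly when $(S-\eta,T-\tau)$ is. Uniqueness therefore gives (i) for $p_*$ near the identity.

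If $G_{p_*}(\eta+w)=G_{p}(\eta+\tilde w)$ with $w,\tilde w$ small, then $p_*^{-1}p$ is near the identity. Hence $\Phi$ extends consistently, by the rule in (i), to a group-invariant neighbourhood of $\mathcal M$.

We next check that $D\Phi(\eta)$ is invertible. It maps $T_\eta\mathcal M$ isomorphically onto $\mathbb R^4\times\{0\}$. So it suffices to show that each $(0,\dot r)$ has exactly one preimage. When $\dot\lambda=0$, equation (9) and the definition of $r$ are equivalent to
$$\dot w=\dot r+2\tau\dot\beta_1+2i\dot\beta_2,\qquad \dot\beta'+\tau\dot\beta=-(\dot r_1+i\tau\dot r_2). \tag{10}$$
The solutions are
$$\dot\beta=\eta\Big(z-\int_0^x(\dot r_1+i\tau\dot r_2)\cosh\Big),\qquad z\in\mathbb C,$$
and all lie in $H^1$. The conditions $\dot a=\int\eta\dot\beta_1=0$ and $\dot\gamma=\int\zeta\dot w_2=0$ determine $z$ uniquely.

Thus $\Phi$ has a local inverse near $\eta$. Extend this inverse by (i) to $\mathcal P\times\{\|r\|<R_0\}$, and let $\mathcal U$ be its image. For $p_*\in\mathcal P$, the operators $G_{p_*}^{\pm1}$ are uniformly bounded on $H^{\pm1}$, and $p\mapsto p_*^{-1}p$ is affine and uniformly bi-Lipschitz. So the bounds near $\eta$ transfer uniformly to a neighbourhood of each $Q_{p_*}$. This proves (ii).

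**Step 3: conserved quantities.** Put $\Sigma=u+r$. From (7) and $S+\bar S\Gamma^2=2\Gamma$ we obtain
$$\Gamma'=-\bar\lambda\Gamma-r-\bar r\Gamma^2,\qquad S'=ivS-\Sigma T,\qquad T'=\operatorname{Re}(\Sigma\bar S). \tag{11}$$
In particular $|u|^2-|r|^2=\mu T'$. Since $T(\pm\infty)=\pm1$, the mass formula follows. Integrating by parts and using (11),
$$P(u)-P(r)=\mu\operatorname{Im}\int\bar\Sigma S'=2\mu v,$$
$$\int(|u'|^2-|r'|^2)=\mu\langle\Sigma',S'\rangle=2\mu v^2+\frac\mu2\int T'|\Sigma|^2,$$
$$\int(|u|^4-|r|^4)=\frac\mu2\int T'\big(|\Sigma|^2+\mu^2(1-T^2)\big)=\frac\mu2\int T'|\Sigma|^2+\frac23\mu^3.$$
This proves (iii).

**Step 4: the free flow.** By (ii) and density we may assume $u\in H^3$. Then $r\in H^3$ by (11). Put
$$Z[u,\lambda]=\tfrac i2\big[(\lambda^2+2|u|^2)\Gamma-(\lambda u+u')-(\lambda\bar u-\bar u')\Gamma^2\big].$$
Differentiating and using (7) gives the usual zero-curvature identity
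$$Z'=(\lambda-2\bar u\Gamma)Z-X(u)-\overline{X(u)}\,\Gamma^2. \tag{12}$$
So $(\dot\Gamma,\dot\lambda)=(Z,0)$ solves the linearization of (7) in the direction $\dot u=X(u)$. The corresponding $\dot\beta=\varphi^2Z$ lies in $H^1$. By uniqueness it is the actual derivative, and hence $\dot\mu=\dot v=0$.

By (11), the difference $Z[u,\lambda]-Z[r,-\bar\lambda]$ equals
$$\tfrac{i\mu}2\big[2iv(2\Gamma-S-\bar S\Gamma^2)+\Sigma(\bar S\Gamma-1+T)+\bar\Sigma\Gamma(S-(1+T)\Gamma)\big].$$
Each of the three terms vanishes. Now take the variation of the first equation in (11), and compare it with (12) for $(r,-\bar\lambda)$. The function $f=\dot r-X(r)$ then satisfies $f\varphi^2+\bar f\psi^2=0$. So $f=0$ wherever $|\psi|\ne|\varphi|$, that is, wherever $T\ne0$. Since $T$ and $T'$ are uniformly close to $\tau$ and $\tau'$, the function $T$ has only one zero. Thus $\dot r=X(r)$.

Finally, the variation of $\mu T'=|u|^2-|r|^2$ gives $\mu\dot T=-\operatorname{Im}(\bar uu'-\bar rr')$. Hence $\dot a=(P(u)-P(r))/(2\mu)=v$. ∎

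## 3. Equations of motion

In Lemmas 5–6 and Propositions 7 and 9, $u$ is a solution of (1) with $M(u)=2$, and $(p,r)=\Phi(u(t))$ as long as $u(t)\in\mathcal U$. Thus
$$\mu=1-\tfrac12M(r).$$
Put $d=\|r\|+|q|$.

We have $u_t=X(u)-iqu\delta_0$. The chain rule applies by Proposition 4(ii), because $u\in C(H^1)\cap C^1(H^{-1})$. Define
$$(\mathsf A,\mathsf B,\mathsf F)=D(a,v,r)(u)[-iu\delta_0].$$
These are smooth functions of $(p,r)$, with values in $\mathbb R\times\mathbb R\times H^{-1}$ and uniformly bounded derivatives. By Proposition 4(iv),
$$\dot a=v+q\mathsf A,\qquad\dot v=q\mathsf B,\qquad \dot r=X(r)+q\mathsf F. \tag{13}$$

**Lemma 5.** With $N(a)=-\frac32U(a)-\frac12aU'(a)$, we have
$$|\dot a-v|\le C_0|q|\|r\|,\qquad |\dot\mu|+|\dot v+\tfrac q2U'(a)|\le C_0|q|\|r\|e^{-|a|/4}, \tag{14}$$
$$\dot\gamma=\tfrac12+h(a,v)+qN(a)+O(d^2). \tag{15}$$

*Proof.* Write $\tilde u=G_p^{-1}u=\eta+w$, so that $\|w\|\lesssim\|r\|$. The direction $-iu\delta_0$ corresponds to $\dot w=-i\mu\tilde u\delta_{-\mu a}$. If $w=0$, this direction is imaginary, and by (9) so is $\dot\beta$. Hence $\mathsf A(p,0)=0$, which gives the first bound.

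The linearization of (8) at $w$ has the form
$$\dot\beta'=\ell\dot\beta+\dot\lambda\psi\varphi-\dot w\varphi^2-\bar{\dot w}\psi^2,\qquad\|\ell-\tau\|_\infty\lesssim\|w\|.$$
The integrating factor $n=\exp(-\int_0^x\ell)$ satisfies
$$|n-\eta|\le\eta\,(e^{C\|w\||x|}-1)\lesssim\|w\|e^{-|x|/2}.$$
Multiplying by $n$ and integrating gives $\dot\lambda\int n\psi\varphi=\int n(\dot w\varphi^2+\bar{\dot w}\psi^2)$. Since $\int n\psi\varphi=1+O(\|w\|)$,
$$D\lambda(\tilde u)[-i\tilde u\delta_{x_0}]=\tfrac i2U'(x_0)+O(\|w\|e^{-|x_0|/2}).$$
By Proposition 4(i), the time derivative of $\mu+iv$ is $q\mu^2$ times this expression at $x_0=-\mu a$. As $\mu-1=O(\|r\|^2)$, (14) follows.

For the phase, put $\chi=\dot\gamma-v\dot a+\frac12(v^2-\mu^2)$. Then
$$\tilde u_t=\mu^2\big(X(\tilde u)-\tfrac i2\tilde u\big)-i\chi\tilde u+\mu(\dot a-v)\tilde u'-\tfrac{\dot\mu}\mu(x\tilde u)'-i\tfrac{\dot v}\mu x\tilde u-iq\mu\tilde u\delta_{-\mu a}.$$
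Multiply by $\zeta$, integrate, and take imaginary parts. The left side gives $0$.

Since $\frac12\zeta''-\frac12\zeta+3\eta^2\zeta=\eta$, the first term on the right gives $\mu^2\langle\eta,w\rangle+O(d^2)$. This is $O(d^2)$, because $M(\eta+w)=2/\mu$. The third, fourth and fifth terms give $O(d^2)$, by (14) and $\int x\eta\zeta=0$. Thus $\chi=-q(\eta\zeta)(a)+O(d^2)$. Since $\eta\zeta=U+\frac x2U'$, this is (15). ∎

Define
$$k=\tfrac12\big(\mu v^2+qU(a)\big)=h-\tfrac14v^2M(r).$$
By Proposition 4(iii) and $|u(t,0)|^2=U(a)+O(\|r\|)$,
$$H_q(u)+\tfrac16=k+\tfrac14\|r\|^2+O(\|r\|^4+|q|\|r\|).$$
If $d(0)\le\varepsilon$, energy conservation therefore gives
$$\tfrac18\|r(t)\|^2+k(t)\le k(0)+C\varepsilon^2. \tag{16}$$
We will always have $|v(0)|\le V+\frac12$. Then (16) implies $|v(t)|\le V+\frac34$, provided $R_0$ and $\varepsilon$ are small. So $u$ can leave $\mathcal U$ only if $\|r\|$ reaches $R_0$.

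## 4. Global bounds

The soliton exchanges only a bounded amount of energy with the radiation, however long the interaction lasts, as long as $h$ avoids the critical values $0$ and $q/2$. Let $\Lambda=2C_0+2$. For $|q|\le R\ll1$ put
$$\mathcal G=\{e\in\mathbb R:\ e\ge\Lambda|q|R,\ \ |e-q/2|\ge\Lambda|q|R\}.$$

**Lemma 6.** Suppose $\|r\|\le R$ and $h\in\mathcal G$ on a time interval $I$ of any length. Then
$$\int_I(|v|+|q|)e^{-|a|/4}\,dt\le C,\qquad \int_I(|\dot h|+|\dot k|)\,dt\le C_1|q|R,$$
with constants independent of $I$ and $R$.

*Proof.* We have
$$\dot h=v(\dot v+\tfrac q2U')+\tfrac q2U'\cdot(\dot a-v),\qquad \dot k-\dot h=\tfrac12\dot\mu v^2+(\mu-1)v\dot v.$$
By (14), both are $O\big(|q|R(|v|+|q|)e^{-|a|/4}\big)$. So it suffices to prove the first bound.

On any interval where $|v|>|q|$, (14) gives $|\dot a-v|\le|v|/2$. There $a$ is monotone, and the integral is at most $4\int_{\mathbb R}e^{-|a|/4}da=32$.

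If $h>\max(0,q/2)$ on $I$, then $v^2\ge2\Lambda|q|R>q^2$ throughout, and we are done.

Otherwise $q>0$ and $\Lambda qR\le h\le q/2-\Lambda qR$ on $I$. Then $1-U(a)\ge2\Lambda R$. So $a$ has a fixed sign, say $a>0$. Wherever $|v|\le q$, we also have $U(a)=(2h-v^2)/q\ge\Lambda R$. At such times
$$-\tfrac12U'(a)=U\tau\ge U(1-U)\ge\tfrac12\Lambda R,$$
and so $\dot v\ge qR\ge q^2$ by (14). Hence $\{t\in I:|v|\le q\}$ is an interval of length at most $2/q$. It contributes at most $4$ to the integral, and its complement has at most two components. ∎

**Proposition 7.** There are constants $B,K_0$ with the following property. Suppose $d(0)\le\varepsilon\ll1$, and either $q>0$ or $h(0)\ge K_0\varepsilon^2$. Then for all $t\ge0$,
$$\|r(t)\|\le B\varepsilon,\qquad|h(t)-h(0)|\le C|q|\varepsilon.$$

*Proof.* Let $R=B\varepsilon$ with $B\geq2$. Work on the maximal interval starting at $0$ on which $\|r\|<R$. We claim that
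$$|h(t)-h(0)|+|k(t)-k(0)|\le C_2|q|R, \tag{17}$$
with $C_2$ independent of $B$.

If $q<0$, take $K_0=(\Lambda+C_1+1)B$. By Lemma 6 and continuity, $h$ never leaves $\mathcal G$, and (17) follows.

If $q>0$, then $h\ge0$. The set $[0,\infty)\setminus\mathcal G$ has measure at most $3\Lambda qR$, and $\mathcal G$ has at most two components. The range $h([0,t])$ meets each component in an interval. By continuity, $h$ crosses that interval during some time interval in which it stays inside it. By Lemma 6, the length of the intersection is at most $C_1qR$. Hence
$$|h(t)-h(0)|\le(3\Lambda+2C_1)qR.$$
If $h$ stays in $\mathcal G$, the bound for $k$ is given by Lemma 6. If not, then $v^2\le2h\lesssim q$ throughout, so $|k-h|\lesssim qR^2$. This proves (17).

By (16) and (17), $\|r\|^2\le C(1+B)\varepsilon^2\le R^2/4$ for $B$ large. So the maximal interval is $[0,\infty)$. ∎

## 5. The second-order effective Hamiltonian

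Define the real distribution
$$g_a=\eta(a)\big[\delta_0-\tau(a)(\operatorname{sgn}x+\tau(a))e^{-|x|}\big]\in H^{-1},$$
and let $L=\frac12(1-\partial_x^2):H^1\to H^{-1}$.

**Lemma 8.** At $p=(a,0,1,0)$ and $r=0$, we have $\mathsf F=-ig_a$ and $D_r\mathsf B=-\langle\partial_ag_a,\cdot\rangle$. Moreover,
$$-\tfrac12\langle L^{-1}g_a,g_a\rangle=W(a).$$

*Proof.* Translate the soliton to the origin, so that the impurity is at $x_0=-a$. Put
$$J(x_0,x)=\eta(x_0)\big(\operatorname{sgn}(x-x_0)-\tau(x)\big)\cosh x=\big(\operatorname{sgn}(x-x_0)-\tau(x_0)\big)e^{-|x-x_0|}.$$
In this frame $g_a$ becomes $\eta(x_0)[\delta_{x_0}+\tau(x_0)J(x_0,\cdot)]$.

For $\dot w=-i\eta(x_0)\delta_{x_0}$, equation (9) is solved by
$$\dot\lambda=-i(\eta^2\tau)(x_0),\qquad \dot\beta=\tfrac i2(\eta\tau)(x_0)J(x_0,\cdot).$$
Hence $\mathsf F=\dot w-2i\dot\beta_2=-ig_a$.

Next let $\mathsf V(a,r)=\frac12|u|^2|_{x=0}$, where $u=\Phi^{-1}(a,0,1,0,r)$. The solution of (10) with $\int\eta\dot\beta_1=0$ has real part $\dot\beta_1(x_0)=\frac12\int J(x_0,x)\dot r_1(x)\,dx$. Therefore
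$$D_r\mathsf V(a,0)\dot r=\eta(x_0)\dot w_1(x_0)=\langle g_a,\dot r\rangle.$$

Return to the original frame and take $r\in H^2$. Then $u\in H^2$ by (11). Differentiating $P(u)=P(r)+2\mu v$ in the direction $-iu\delta_0$ gives
$$\mathsf B=\operatorname{Re}(\bar uu')|_{x=0}-\langle-ir',\mathsf F\rangle.$$
By translation covariance, $\frac12|u(x)|^2=\mathsf V(a-x,r(\cdot+x))$. So the first term is $-\partial_a\mathsf V+D_r\mathsf V[r']$. The part of $\mathsf B$ linear in $r$ is thus
$$-\langle\partial_ag_a,r\rangle+\langle g_a,r'\rangle-\langle-ir',-ig_a\rangle=-\langle\partial_ag_a,r\rangle.$$
This extends to $r\in H^1$ by density.

Finally, with $\eta,\tau,U$ evaluated at $a$,
$$\hat g_a(\xi)=\eta\Big(1+\frac{2i\xi\tau-2\tau^2}{1+\xi^2}\Big),\qquad|\hat g_a(\xi)|^2=U\Big(1-\frac{4U(1-U)}{(1+\xi^2)^2}\Big).$$
Since $\frac1{2\pi}\int(1+\xi^2)^{-1}=\frac12$ and $\frac1{2\pi}\int(1+\xi^2)^{-3}=\frac3{16}$, Plancherel's theorem gives the formula for $W$. ∎

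**Proposition 9.** Suppose $|v|+d\lesssim|q|^{1/2}$ on a time interval. Then there are $\hat a=a+O(|q|\|r\|)$ and $\hat v=v+O(|q|\|r\|)$ such that
$$\dot{\hat a}=\hat v+O(|q|^{3/2}d),\qquad\dot{\hat v}=-\tfrac q2U'(\hat a)-q^2W'(\hat a)+O(|q|d^2). \tag{18}$$
In particular,
$$\tfrac d{dt}h_2(\hat a,\hat v)=O(|q|^{3/2}d^2). \tag{19}$$

*Proof.* Let $\rho=e^{-i\gamma}r$. By Proposition 4(i), the quantities $\mathsf A$, $\mathsf B$ and $e^{-i\gamma}\mathsf F$ depend only on $(a,v,\mu,\rho)$. Conjugation symmetry determines their parity under $(v,\rho_2)\mapsto(-v,-\rho_2)$. The functions $\mathsf B$ and $\operatorname{Im}(e^{-i\gamma}\mathsf F)$ are even, while $\mathsf A$ and $\operatorname{Re}(e^{-i\gamma}\mathsf F)$ are odd.

Expand (13) by Taylor's formula. We use these parities, Lemmas 5 and 8, and the bounds
$$\mu-1=O(d^2),\qquad \dot\gamma=\tfrac12+O(|q|),\qquad v^2\lesssim|q|\le d\lesssim|q|^{1/2}.$$
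This gives
$$\begin{aligned}
\dot a&=v+q\langle\alpha,\rho_2\rangle+O(|q|^{3/2}d),\\
\dot v&=-\tfrac q2U'(a)+q\langle b,\rho_1\rangle+qv\langle\tilde b,\rho_2\rangle+O(|q|d^2),\\
\dot\rho_1&=L\rho_2+O_{H^{-1}}(|q|^{1/2}d),\\
\dot\rho_2&=-L\rho_1-qg_a+O_{H^{-1}}(d^2).
\end{aligned} \tag{20}$$
Here $b=-\partial_ag_a$. The coefficients $\alpha,b,\tilde b$ are real elements of $H^{-1}$ that depend only on $a$, and they are bounded together with their $a$-derivatives.

For any such coefficient $f$, the last two equations in (20) give
$$\tfrac d{dt}\langle L^{-1}f,\rho_1\rangle=\langle f,\rho_2\rangle+O(|q|^{1/2}d),$$
$$\tfrac d{dt}\langle L^{-1}f,\rho_2\rangle=-\langle f,\rho_1\rangle-q\langle L^{-1}f,g_a\rangle+v\langle L^{-1}\partial_af,\rho_2\rangle+O(d^2).$$
Define
$$\hat v=v+q\langle L^{-1}b,\rho_2\rangle-qv\langle L^{-1}(\tilde b+L^{-1}\partial_ab),\rho_1\rangle,$$
$$\hat a=a-q\langle L^{-1}(\alpha-L^{-1}b),\rho_1\rangle.$$
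Differentiating, we find
$$\dot{\hat a}=\hat v+O(|q|^{3/2}d),\qquad\dot{\hat v}=-\tfrac q2U'(a)-q^2\langle L^{-1}b,g_a\rangle+O(|q|d^2).$$
By Lemma 8, $\langle L^{-1}b,g_a\rangle=W'(a)$. Replacing $a$ by $\hat a$ costs $O(q^2d)$, which is $O(|q|d^2)$. This proves (18).

Since $\partial_vh_2=O(|q|^{1/2})$ and $\partial_ah_2=O(|q|)$, (19) follows. ∎

As a check on $W$, equation (1) has a standing wave of mass $2$ with profile $\mu\operatorname{sech}(\mu|x|-\operatorname{artanh}(q/\mu))$, where $\mu=1-q$. Its energy is exactly $-\frac16+\frac12q(1-q)=-\frac16+h_2(0,0)$.

### Proof of Theorem 1

Let $m=M(u_0)/2=1+O(\varepsilon)$. Replace $u$ by $m^{-1}u(t/m^2,x/m)$ and $q$ by $q/m$. Then $M(u)=2$, and the initial coordinates satisfy
$$d(0)\lesssim\varepsilon,\qquad v(0)=v_0+O(\varepsilon),\qquad\eta(a(0))=\eta(a_0)+O(\varepsilon).$$
If $q<0$, the hypothesis of (a) gives
$$2h(0)\ge\big(|v(0)|-|q|^{1/2}\eta(a(0))\big)^2\ge(K-C)^2\varepsilon^2.$$
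So (a) follows from Proposition 7 when $K$ is large.

For (b), it remains to treat the case $q<0$ and $h(0)\le C\varepsilon^2$. Since $k(0)\le h(0)$, inequality (16) gives
$$\|r\|^2+v^2\lesssim\varepsilon^2+|q|\qquad\text{for all }t\ge0. \tag{21}$$
If $\varepsilon^2\ge|q|$, we are done. Otherwise Proposition 9 applies for all time, and both $h$ and $k$ differ from $h_2(\hat a,\hat v)$ by $O(q^2)$. Thus (19) gives
$$|h(t)-h(0)|+|k(t)-k(0)|\lesssim q^2+|q|^{3/2}\int_0^td^2. \tag{22}$$
Inserting this in (16), we obtain $d(t)^2\lesssim\varepsilon^2+|q|^{3/2}\int_0^td^2$. Gronwall's inequality proves (b). ∎

## 6. Proof of Theorem 2

Take $(p(t),r(t))=\Phi(u(t))$ and $\varepsilon=|q|$. By Proposition 7 and (21), these are defined for all time, and $\|r\|\lesssim|q|^{1/2}$.

**Part (a).** If $q>0$ or $E\ge Kq^2$, use Proposition 7. Otherwise use Theorem 1(b), together with (22) in the cases not covered by Proposition 7. In each case $d\lesssim|q|$ and $|h-E|\lesssim q^2$ on the stated interval. The other assertions follow from Lemma 5 and $\mu=1-\frac12M(r)$.

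**Part (b).** Suppose $E\le-Kq^2$. Then $q<0$, and (16) gives $\frac q2U(a)\le k\le E+Cq^2\le E/2$. So $U(a)\ge E/q>0$, and $a$ is bounded.

In the other cases, part (a) shows that $h(t)\in\mathcal G$ for all $t$, with $R=B|q|$, once $K$ is large. The proof of Lemma 6 gives the two sign statements. It also shows that eventually $|v|>|q|$ with a fixed sign. So $|a|\to\infty$ at least linearly. By (14), $\dot\mu$ and $\dot v$ are then integrable, and $v_+^2=2\lim h=2E+O(q^2)$.

**Part (c).** Both $\|u\|$ and $\|Q_{p_c}\|$ are bounded. So both estimates are trivial outside the time range of (a). Estimate (4) is also trivial unless $|q|$ is small in terms of $\kappa$.

By (15) and (a),
$$\gamma-\gamma_c=q\int_0^t\big(N(a)-N(a_c)\big)+O(q^2t). \tag{23}$$
Let $z=(|q|^{1/2}(a-a_c),v-v_c)$. Since $|U''|\le2$, we have $|\dot z|\le|q|^{1/2}|z|+Cq^2$. Hence $|z|\lesssim|q|^{3/2}\exp(|q|^{1/2}t)$. Together with (23), this gives the first estimate.

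For (4) we use the following fact about systems with one degree of freedom.

**Lemma 10.** Let $\mathsf h(a,y)$ be smooth with bounded second derivatives, and let $Y=(\partial_y\mathsf h,-\partial_a\mathsf h)$. Let $z_c$ be an orbit of $Y$ on which $c\le|\nabla\mathsf h|\le1/c$. Suppose $z\in C^1([0,s_1])$ satisfies $z(0)=z_c(0)$ and
$$|z'-Y(z)|+|\mathsf h(z)-\mathsf h(z(0))|\le\omega\ll1.$$
Then there is a function $\tilde s(s)$ with $\tilde s(0)=0$ and
$$|\tilde s'-1|+|z(s)-z_c(\tilde s(s))|\lesssim\omega.$$
In particular $|z(s)-z_c(s)|\lesssim\omega(1+s)$. The constants do not depend on $s_1$.

*Proof.* Put $\xi=z(s)-z_c(\tilde s)$, and define $\tilde s$ by $\xi\cdot z_c'(\tilde s)=0$. The implicit function theorem applies as long as $\xi$ is small. The vector $\xi$ is parallel to $\nabla\mathsf h(z_c(\tilde s))$, so $\omega\ge c|\xi|-C|\xi|^2$. By continuity, $|\xi|\lesssim\omega$.

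Differentiating the constraint gives
$$\tilde s'\,(|z_c'|^2-\xi\cdot z_c'')=z'\cdot z_c'=|z_c'|^2+O(\omega).$$
So $\tilde s'=1+O(\omega)$, and the construction continues to $s_1$. ∎

Rescale by $s=\nu t$, $y=v/\nu$ and $\theta=q/\nu^2$. Put $\mathsf h=\frac12(y^2+\theta U(a))$ and $e=E/\nu^2$. We check that $|\nabla\mathsf h|\gtrsim_\kappa1$ on the classical orbit.

If $|\theta|\le\frac14$, then $y^2\ge1-2|\theta|\ge\frac12$. If $|\theta|>\frac14$, then $|2e|$ and $|2e-\theta|$ are at least $\kappa/2$. Wherever $y^2\le\kappa/4$, the relation $\theta U=2e-y^2$ then gives $U\ge\kappa/4$ and $1-U\ge\kappa/4$. So $|\theta U'|\gtrsim_\kappa1$ there.

By (a), Lemma 10 applies with $\omega=Cq^2/\nu^2\le C|q|$. It gives
$$|a-a_c|+|v-v_c|\lesssim\omega(1+\nu t)\lesssim|q|+q^2t/\nu.$$
It also gives $a(t)=a_c(\tilde t)+O(\omega)$ with $d\tilde t/dt=1+O(\omega)$. Changing variables,
$$\int_0^tN(a)=\int_0^{\tilde t}N(a_c)+O(\omega t)=\int_0^tN(a_c)+O(\omega t).$$
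So $|\gamma-\gamma_c|\lesssim q^2t$ by (23). Since $\|Q_p-Q_{p_c}\|\lesssim|p-p_c|$, estimate (4) follows. ∎

## 7. Proof of Theorem 3

By Theorem 2(a), $d\lesssim|q|$ and $|v|\lesssim|q|^{1/2}$ for $t\le|q|^{-3/2}$. So Proposition 9 applies on this interval.

**Part (a).** Integrate the last equation in (20) over $[0,1]$, where $a=a_0+O(|q|^{1/2})$. This gives
$$|q|\,\|g_{a_0}\|_{H^{-1}}\le C\sup_{[0,1]}\|r\|+C|q|^{3/2}.$$
Since $g_{a_0}\ne0$, the claim follows from Proposition 4(ii).

**Part (b).** Put $s=|q|^{1/2}t$ and
$$\mathsf h_\epsilon(a,y)=\tfrac12(y^2-U(a))+\epsilon W(a).$$
Let $z_\epsilon(s)$ be the orbit of $\mathsf h_\epsilon$ through $(a_0,y_0)$. For $\epsilon=0$, the function $f=\sinh a$ satisfies $f'^2=1-\sigma^2-\sigma^2f^2$. So $f=A\cos(\vartheta+\sigma s)$. For small $\epsilon$ the orbit $z_\epsilon$ is still periodic and free of critical points.

*Comparison with the corrected orbit.* Let $\hat z=(\hat a,\hat v/|q|^{1/2})$. Since $r(0)=0$, we have $\hat z(0)=(a_0,y_0)$. By (18) and (19), $\hat z$ solves Hamilton's equations for $\mathsf h_{|q|}$ with error $O(q^2)$, and its energy drift is $O(q^2s)$. Lemma 10 on $[0,s]$, with $\omega=Cq^2(1+s)$, gives
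$$|\hat z(s)-z_{|q|}(s)|\lesssim q^2(1+s)^2\qquad\text{for }s\le|q|^{-1}. \tag{24}$$

*The frequency.* Let $\Omega(e,\epsilon)$ be the frequency on the curve $\mathsf h_\epsilon=e$. Let $I=\frac1{2\pi}\oint y\,da$ be the action, and let $[\,\cdot\,]$ denote the time average. Then
$$\partial_eI=1/\Omega,\qquad\partial_\epsilon I=-[W]/\Omega.$$
At $\epsilon=0$ we have $e=-\sigma^2/2$, $\Omega=\sigma$ and $U=(1+A^2\cos^2(\vartheta+\sigma s))^{-1}$. Hence
$$[U]=\sigma,\qquad[U^2]=\tfrac\sigma2(1+\sigma^2),\qquad[U^3]=\tfrac\sigma8(3+2\sigma^2+3\sigma^4),$$
and so
$$[W]/\sigma=-\tfrac12+\tfrac3{32}(1+2\sigma^2-3\sigma^4).$$
Since $\partial_e=-\sigma^{-1}\partial_\sigma$, equality of the mixed derivatives of $I$ gives $\partial_\epsilon(1/\Omega)=\frac38(1-3\sigma^2)$. Thus at $\epsilon=0$,
$$\partial_\epsilon\Omega=\tfrac38\sigma^2(3\sigma^2-1),\qquad\partial_e\Omega=-1/\sigma.$$
The orbit $z_\epsilon$ has energy $-\sigma^2/2+\epsilon W(a_0)$. Its frequency is therefore $\Omega_\epsilon=\sigma+\epsilon\Delta+O(\epsilon^2)$.

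By smooth dependence on parameters, $z_\epsilon(s)=z_0(\Omega_\epsilon s/\sigma)+O(\epsilon)$ on one period. Both functions have the same period, so this holds for all $s$. Together with (24) and $\hat a=a+O(q^2)$, this proves (5).

*Positivity of $\Delta$.* We have $-W=U\big(\frac12-\frac34U(1-U)\big)\ge\frac5{16}U$ and $U(a_0)\ge\sigma^2$. Also $\frac38\sigma(3\sigma^2-1)\ge-\frac1{12}$ on $[0,1]$. Hence $\Delta\ge\frac{11}{48}\sigma>0$.

*The two-sided bound.* The upper bound in (6) follows from (4). For the lower bound, first let
$$C_3|q|^{-1/2}\le t_1\le C_3^{-1}|q|^{-3/2},$$
with $C_3$ large. By (5),
$$\sinh a-\sinh a_c=-2A\sin\big(\tfrac12\Delta|q|^{3/2}t\big)\sin\big(\vartheta+(\sigma+\tfrac12\Delta|q|)|q|^{1/2}t\big)+O(|q|+|q|^3t^2).$$
Choose $t\in[t_1/2,t_1]$ at which the second sine equals $\pm1$. Since $a$ and $a_c$ are bounded, $|a-a_c|\gtrsim|q|^{3/2}t_1$ at that time. Therefore
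$$\|u-Q_{p_c}\|\ge\big\||Q_p|-|Q_{p_c}|\big\|_{L^2}-C|q|\gtrsim|q|^{3/2}t_1.$$
For smaller $t_1\ge1$, the lower bound follows from (a). For larger $t_1$, it follows because the supremum is monotone in $t_1$. ∎
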